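\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\oDM}{\overline{\mathrm{DM}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\oSH}{\overline{\mathrm{SH}}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\Mhom}{\mathrm{Mot}_{\mathrm{hom}}}
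\newcommand{\Mnum}{\mathrm{Mot}_{\mathrm{num}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Picard groups of complex motives modulo phantoms]{Picard groups of complex motives modulo phantoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct integral motives over the complex numbers which are rationally trivial, are not Tate, and are $\otimes$-invertible up to a phantom, that is, up to a torsion Chow motive without singular homology. A first family, defined over $\overline{\bbQ}$, is not pure for the Chow weight structure: modulo phantoms, Voevodsky's category does not have the $w$-Picard property of Bondarko and Tabuada. A second family consists of Chow motives. As an application, we prove that the Picard groups of integral homological motives, of integral numerical motives, and of mixed motives and compact motivic spectra modulo phantoms, all have rank $2^{\aleph_0}$ over $\bbC$.
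\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Bondarko and Tabuada \cite{BT} computed the Picard groups of many subcategories of Voevodsky's category $\DM(k;\bbZ)$ and of the stable $\mathbb{A}^1$-homotopy category $\SH(k)$, and singled out the case of the ambient categories as a major challenge. Each of their subcategories carries a weight structure $w$ and has the {\em $w$-Picard property}: every $\otimes$-invertible object is a shift of an object of the heart. Further invertible objects, attached to quadrics, were studied by Hu \cite{Hu}, Bachmann \cite{Ba1} and Vishik \cite{Vi1}. All of these become shifted Tate objects over an algebraic closure of $k$. This leaves the basic question of whether the Picard group over $\bbC$ is just $\bbZ\times\bbZ$. In this article we show that the answer is negative as soon as one discards the torsion Chow motives which have no homology.

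Let $k\subseteq\bbC$ be algebraically closed, and write $H_*(M)$ for the singular homology of a motive $M$. A {\em phantom} is an integral Chow motive $P$ with $P_\bbQ=0$ and $H_*(P)=0$; a non-zero one was recently found by Ottem \cite[Prop.~3.1]{Ot}. Borrowing a word from modular representation theory, we call $X\in\DM(k;\bbZ)$ {\em endotrivial} if
\begin{equation}\label{eq:endo}
X\otimes X^\vee\simeq\one\oplus P\qquad\text{with $P$ a phantom.}
\end{equation}
The thick subcategory generated by the phantoms is a $\otimes$-ideal; let $\oDM(k)$ be the Verdier quotient. Rationalization and the Betti realization factor through $\oDM(k)$, and endotrivial motives become invertible there. The Chow weight structure descends to $\oDM(k)$ by \cite[Prop.~8.1.1]{Bon}; we denote its heart by $\overline{\cH}$. Our first main result produces invertible objects which are not pure:

\begin{theorem}\label{thm:main1}
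For every odd prime $p$ there exist a Chow motive $T_p$ over $k$, killed by $p$ and with homology $\bbZ/p$ concentrated in degree $0$, and a distinguished triangle
$$X_p\too\one\too T_p\too X_p[1]$$
in $\DM(k;\bbZ)$ such that:
\begin{itemize}
\item[(i)] the motive $X_p$ is endotrivial;
\item[(ii)] the classes of the $X_p$ form a basis of a free direct summand of $\Pic(\oDM(k))$ which meets $\Pic(\overline{\cH})\times\bbZ$ trivially.
\end{itemize}
In particular, $\oDM(k)$ does not have the $w$-Picard property.
\end{theorem}

Our second main result shows that over $\bbC$ the Picard group of the heart is as large as its cardinality allows. Let $\Mhom(k;R)$ and $\Mnum(k;R)$ be Grothendieck's categories of homological and numerical motives with coefficients in $R$. Negative tensor powers stand for powers of the dual.

\begin{theorem}\label{thm:main2}
Fix a prime $p\geq5$. There exist integral Chow motives $L_i$ over $\bbC$, indexed by a set of cardinality $2^{\aleph_0}$, such that:
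\begin{itemize}
\item[(i)] each $L_i$ is endotrivial, $(L_i)_\bbQ\simeq\one$, and $H_*(L_i)=\bbZ$;
\item[(ii)] a finite product $\bigotimes_iL_i^{\otimes n_i}$ is isomorphic to $\one$ in $\Mnum(\bbC;\bbF_p)$ only when all the integers $n_i$ vanish.
\end{itemize}
\end{theorem}

\begin{remark}[What is not proved]\label{rk:short}
An endotrivial motive is invertible in $\DM(k;\bbZ)$ itself exactly when the phantom in \eqref{eq:endo} is zero. We have not decided this for any of our examples. Hence we do {\em not} settle whether $\Pic(\DM(\bbC;\bbZ))$ or $\Pic(\SH(\bbC))$ equals $\bbZ\times\bbZ$; see however \S\ref{sub:voe}.
\end{remark}

\begin{remark}[Earlier work]
Torsion Chow motives were discovered by Gorchinskiy and Orlov \cite{GO} and studied by Vishik \cite{Vi2}. Huryn and Newman \cite{HN} decomposed the torsion motives of certain Enriques surfaces by means of an elliptic curve with complex multiplication in which $2$ splits, and we use the same device at odd primes. The new point in Theorem \ref{thm:main1} is that a self-duality splits the endomorphism algebra of such a motive in two, and that one half carries a unital multiplication. The proof of Theorem \ref{thm:main2} degenerates a very general elliptic curve, as was done by Gabber (see \cite{CT}) and by Benoist and Ottem \cite{BO} in their counterexamples to the integral Hodge conjecture. Here the degeneration is combined with a fixed point congruence, and the non-algebraic class spans a direct summand of rank one.
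\end{remark}

\section{Applications}\label{sec:applications}

We write $t\colon\DM(k;\bbZ)\to K^b(\Chow(k;\bbZ))$ for the weight complex functor \cite{Bon}. It is exact and symmetric monoidal; see \cite[Thm.~4.3]{Ao}. Since phantoms vanish modulo homological equivalence, $t$ induces symmetric monoidal functors
\begin{equation}\label{eq:functors}
\oDM(k)\to K^b(\Mhom(k;\bbZ))\to K^b(\Mnum(k;\bbZ))\to K^b(\Mnum(k;\bbF_p)).
\end{equation}

\subsection{Homological and numerical motives}
The Hodge conjecture predicts that the Lefschetz motive generates the Picard group of $\Mhom(\bbC;\bbQ)$. With integral coefficients the answer is very different.

\begin{corollary}\label{cor:pure}
The Picard groups of $\Mhom(\bbC;\bbZ)$, $\Mnum(\bbC;\bbZ)$ and $\oDM(\bbC)$ have rank $2^{\aleph_0}$. So do their subgroups of rationally trivial elements.
\end{corollary}
\begin{proof}
The $L_i$ are invertible in each of these categories, and they are independent by Theorem \ref{thm:main2}(ii) and \eqref{eq:functors}. On the other hand, each category has only $2^{\aleph_0}$ isomorphism classes of objects.
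\end{proof}

The invariants used to prove Theorem \ref{thm:main1}(ii) are defined on $K^b(\Mhom(k;\bbZ))$. Hence this category does not have the $w$-Picard property either.

\subsection{Motivic spectra}
Let $\oSH(\bbC)$ be the quotient of the category of compact motivic spectra by the $\otimes$-ideal of those whose motive vanishes in $\oDM(\bbC)$.

\begin{theorem}\label{thm:spectra}
Each $L_i$ is the motive of a compact motivic spectrum which is invertible in $\oSH(\bbC)$ and whose Betti realization is the sphere spectrum. Consequently, $\Pic(\oSH(\bbC))$ has rank $2^{\aleph_0}$.
\end{theorem}

\subsection{Voevodsky's category}\label{sub:voe}
If $\DM(k;\bbZ)$ has the $w$-Picard property, then by Theorem \ref{thm:main1} the complement of $\one$ in $X_p\otimes X_p^\vee$ is a non-zero phantom for every odd $p$. If $\Pic(\DM(\bbC;\bbZ))$ consists of shifted Tate motives, the same holds for every $L_i$. So a proof of either statement would have to distinguish rational from homological equivalence on idempotent correspondences.

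\section{Preliminaries}\label{sec:prelim}

We use covariant motives, put $\bbL:=\one(1)[2]$, and follow the cohomological convention of \cite{BT} for weights. The heart of the Chow weight structure is $\Chow(k;R)$, and duality exchanges the weights $\leq0$ and $\geq0$; see \cite[\S6]{Bon}. The Betti realization $\DM(k;R)\to D^b(R)$ is exact and symmetric monoidal. It sends a smooth variety to its singular chains, and a correspondence between smooth projective varieties to its cohomology class. An object is called {\em torsion} if its identity is killed by a positive integer, or equivalently if it vanishes rationally.

With coefficients in a field of characteristic zero, direct summands of motives of products of curves are finite-dimensional, so their homologically trivial endomorphisms are nilpotent \cite{Ki}. We refer to this fact as {\em Kimura nilpotence}.

\subsection{From $p$-adic to integral coefficients}
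Our constructions take place in $\DM(k;\bbZ_p)$. The next two lemmas bring them back to $\DM(k;\bbZ)$.

\begin{lemma}\label{lem:glue}
\begin{itemize}
\item[(i)] Extension of coefficients from $\bbZ$ to $\bbZ_p$ is an equivalence on the objects killed by a power of $p$. It does not change the morphisms into or out of such an object.
\item[(ii)] An object of $\DM(k;\bbZ)$ which becomes a Chow motive over $\bbZ_p$ and over $\bbZ[1/p]$ is a Chow motive.
\item[(iii)] If $\one\to L'$ is a morphism in $\Chow(k;\bbZ_p)$ with torsion cone, then there is an integral Chow motive $L$ with $L_{\bbZ_p}\simeq L'$ and $L_{\bbZ[1/p]}\simeq\one$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Extension of coefficients tensors the Hom-groups with $\bbZ_p$, which gives full faithfulness and the second assertion. An object $C$ over $\bbZ_p$ killed by $p^n$ is a retract of $C/p^n$. The latter lies in the thick subcategory generated by the objects $M/p^n$ with $M$ integral, so $C$ is in the essential image.

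(ii) An object $M$ is a Chow motive if and only if $\Hom(N,M[i])$ and $\Hom(M,N[i])$ vanish for all $i>0$ and all Chow motives $N$. This can be checked after tensoring with $\bbZ_p$ and with $\bbZ[1/p]$.

(iii) By (i), the cone $C$ and the boundary map $C[-1]\to\one$ descend to $\bbZ$. Take for $L$ the cone of this map and apply (ii).
\end{proof}

\begin{lemma}\label{lem:endo}
Let $X\in\DM(k;\bbZ)$ satisfy $X_\bbQ\simeq\one$ and $H_*(X)=\bbZ$. If $X\otimes X^\vee$ is a Chow motive, then $X$ is endotrivial.
\end{lemma}
\begin{proof}
The composite $\one\to X\otimes X^\vee\to\one$ is the Euler characteristic of $X$, which is $1$. The complement of $\one$ is a rationally trivial Chow motive without homology.
\end{proof}

\subsection{Torsion motives of surfaces}
The following consequence of the Merkurjev--Suslin theorem is well known; compare \cite{GO,Vi2,HN}.

\begin{lemma}\label{lem:MS}
Let $M\in\Chow(k;\bbZ_p)$ be a torsion direct summand of the motive of a smooth projective surface $S$. Then the Betti realization is injective on $\End(M)$.
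\end{lemma}
\begin{proof}
Let $e$ be the projector of $S\times S$ which cuts out the torsion motive $M\otimes M^\vee\otimes\bbL^2$. Then $\End(M)$ is the $e$-part of the $p$-primary torsion of $CH^2(S\times S)$. Bloch's map sends this torsion to $H^3(S\times S;\bbQ_p/\bbZ_p)$ and commutes with correspondences \cite{Bl}. It is injective \cite[\S18]{MS}, and its composite with the Bockstein to $H^4(S\times S;\bbZ_p)$ is the cycle class up to sign \cite[\S1]{CTSS}. The Bockstein is injective on the $e$-part because $eH^3(S\times S;\bbQ_p)=0$.
\end{proof}

\subsection{Half of an elliptic curve}\label{sub:chi}
Let $p$ be an odd prime. Choose an imaginary quadratic field $K$ in which $p=\fp\overline{\fp}$ splits, and an elliptic curve $F$ over $\overline{\bbQ}$ with $\End(F)=\cO_K$. With $\bbZ_p$-coefficients we have $M(F)=\one\oplus h_1(F)\oplus\bbL$, where $h_1(F)$ is the image of $(1-[-1]_*)/2$, and $\End(h_1(F))=\cO_K\otimes\bbZ_p=\bbZ_p\times\bbZ_p$. Therefore
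$$h_1(F)=\chi\oplus\overline{\chi},$$
where $H_1(\chi)$ and $H_1(\overline{\chi})$ are the Tate modules of $F$ at $\fp$ and $\overline{\fp}$. The two projectors are $\bbZ_p$-linear combinations of graphs of endomorphisms.

\begin{lemma}\label{lem:chi}
We have $\chi\otimes\overline{\chi}\simeq\bbL$. In particular, $\chi$ and $\overline{\chi}$ are invertible.
\end{lemma}
\begin{proof}
Transposition acts on $\cO_K$ as complex conjugation, so $\overline{\chi}\simeq\chi^\vee\otimes\bbL$. Since $\chi$ has Euler characteristic $-1$, we get $\chi\otimes\overline{\chi}\simeq\bbL\oplus Q$, where $Q$ is a summand of $M(F\times F)$ without homology. It is torsion by Kimura nilpotence, hence zero by Lemma \ref{lem:MS}.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}

In the next two propositions, motives and homology have coefficients in $\bbZ_p$.

\begin{proposition}\label{prop:A}
There exists a Chow motive $A$ with homology $\bbZ/p$ concentrated in degree $1$, such that $\End(A)=\bbF_p$ and $A^\vee\otimes\bbL^2\simeq A\otimes\overline{\chi}$.
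\end{proposition}
\begin{proof}
Identify $G:=F[\fp]$ with $\mu_p$, and let it act through the coordinate $\xi$ on the smooth projective curve $C$ with affine equation $\upsilon^2=\xi^p-1$. The curve has genus $(p-1)/2$ and $C/G=\bbP^1$. Hence $H_1(C)$ is free of rank one over $\bbZ_p[\zeta_p]$. Consider the smooth projective surface
$$S:=(F\times C)/G,$$
where $G$ acts on $F$ by translations. The group $F$ acts on $S$, which gives a product $H_i(S)\otimes H_j(F)\to H_{i+j}(S)$ that we write with a dot.

Topologically, $F$ is a product of two circles, the first of which contains $G$. So $S$ is the product of the second circle with the mapping torus of a generator of $G$ acting on $C$. The homology groups of the mapping torus are $\bbZ_p,\ \bbZ_p\oplus\bbZ/p,\ \bbZ_p,\ \bbZ_p$, and the torsion is generated by a class $x$ coming from $H_1(C)$. Modulo $p$, the first circle spans $H_1(\chi)$. It follows that $H_*(S)$ has rank $8$ and that its torsion subgroup is
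\begin{equation}\label{eq:torsion}
(\bbZ/p)\,x\oplus(\bbZ/p)\,x\cdot y,\qquad\text{where $y$ generates $H_1(\overline{\chi})$.}
\end{equation}

The projection $f\colon S\to F/G$ has a section $s$, given by a fixed point of $G$ on $C$. Since $f_*s_*=\id$, $s^*f^*=\id$ and $f_*f^*=0$, we obtain a decomposition
$$M(S)\simeq M(F/G)\oplus(M(F/G)\otimes\bbL)\oplus A'.$$
By comparing ranks we see that $H_*(A')$ is the group \eqref{eq:torsion}. Rationally, $M(S)$ is a summand of $M(F\times C)$, so $A'$ is torsion by Kimura nilpotence.

Choose $a\in\overline{\fp}$ with $a\equiv1$ modulo $\fp$. The map $a\times\id$ descends to $S$, fixes $x$, and sends $x\cdot y$ to $x\cdot ay=0$. Let $e$ be the endomorphism of $A'$ which it induces. The realization of $e$ is an endomorphism of $\bbZ/p[1]\oplus\bbZ/p[2]$ given by a triangular matrix with diagonal entries $1$ and $0$, and such a matrix is idempotent. By Lemma \ref{lem:MS}, $e$ is idempotent. Let $A$ be its image. Then $H_*(A)=(\bbZ/p)\,x$, and $\End(A)=\bbF_p$ by the same lemma.

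By Poincar\'e duality, $A^\vee\otimes\bbL^2$ is also a summand of $M(S)$. Its homology is $\bbZ/p$ in degree $2$, and is therefore generated by $x\cdot y$. Let $g\colon S\to F$ be the map induced by the endomorphism $1-a$ of $F$, which kills $G$. The action of $F$ and the map $(\id,g)$ give morphisms
\begin{align*}
\alpha&\colon A\otimes\overline{\chi}\too M(S\times F)\too M(S)\too A^\vee\otimes\bbL^2,\\
\beta&\colon A^\vee\otimes\bbL^2\too M(S)\too M(S\times F)\too A\otimes\overline{\chi}.
\end{align*}
We have $\alpha_*(x\otimes y)=x\cdot y$. Since $g_*x=0$, we also have $\beta_*(x\cdot y)=x\otimes(1-a)y=x\otimes y$. Thus $\alpha\beta$ and $\beta\alpha$ are non-zero. By Lemma \ref{lem:chi}, both objects have endomorphism ring $\bbF_p$, so $\alpha$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:T}
There exist a Chow motive $T$ killed by $p$, with homology $\bbZ/p$ concentrated in degree $0$, a morphism $\eta\colon\one\to T$ which is surjective on homology, and a morphism $m\colon T\otimes T\to T$ with $m\circ(\id\otimes\eta)=\id$.
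\end{proposition}
\begin{proof}
The internal endomorphism object $R:=A\otimes A^\vee$ is an algebra killed by $p$. Its homology is $\bbZ/p$ in each of the degrees $0$ and $-1$, and its unit $\eta$ generates $H_0(R)$.

Proposition \ref{prop:A} gives $R\simeq A\otimes A\otimes\overline{\chi}\otimes\bbL^{-2}$. Let $\sigma$ be the involution of the motive $R$ which exchanges the two copies of $A$. Since $\Hom(\one,R)=\End(A)$ is a line over $\bbF_p$, we have $\sigma\eta=\epsilon\eta$ for a sign $\epsilon$. Write $R=T\oplus T'$, where $T$ is the image of the projector $(1+\epsilon\sigma)/2$. Then $\eta$ factors through $T$, and so $H_0(T)=H_0(R)$.

The homology of $A$ modulo $p$ has a basis $a_1,a_2$ with $a_i$ in degree $i$. The exchange acts by $-1$ on $a_1\otimes a_1$ and by $1$ on $a_2\otimes a_2$. Hence $T'$ has non-zero homology, which must be $H_{-1}(R)$. This determines $H_*(T)$. Finally, take for $m$ the composite $T\otimes T\to R\otimes R\to R\to T$.
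\end{proof}

By Lemma \ref{lem:glue}(i)--(ii), the triple $(T,\eta,m)$ descends to an integral Chow motive $T_p$ with the same properties. Let $X=X_p$ be the fiber of $\eta\colon\one\to T_p$.

\subsection*{Item (i)}
We have $X_\bbQ\simeq\one$ and $H_*(X)=p\bbZ\simeq\bbZ$. By Lemma \ref{lem:endo}, it remains to prove that $X\otimes X^\vee$ is a Chow motive. The object $X^\vee$ is the cone of $\eta^\vee\colon T_p^\vee\to\one$, so it has weights $\leq0$. The morphism $\id\otimes\eta^\vee\colon T_p\otimes T_p^\vee\to T_p$ has a section, namely the adjoint of $m$. Hence $T_p\otimes X^\vee\simeq N[1]$ for a Chow motive $N$. By tensoring the defining triangle of $X$ with $X^\vee$, we obtain a distinguished triangle
$$N\too X\otimes X^\vee\too X^\vee\too N[1].$$
Thus $X\otimes X^\vee$ has weights $\leq0$. Being self-dual, it also has weights $\geq0$.

\subsection*{Item (ii)}
Let $\kappa$ be a prime field. By applying $H_*(-;\kappa)$ to each term of the weight complex, we obtain an exact symmetric monoidal functor $\omega_\kappa$ from $\oDM(k)$ to the bounded homotopy category of graded $\kappa$-vector spaces. If $M$ is invertible, the cohomology of $\omega_\kappa(M)$ is one-dimensional; let $d_\kappa(M)$ be the cohomological degree in which it sits. The function $d_\kappa$ is a homomorphism, and it takes the value $-n$ on $\Pic(\overline{\cH})[n]$ for every $\kappa$. The integral homology groups of the terms of $t(M)$ form a finitely generated complex, so $d_{\bbF_\ell}(M)=d_\bbQ(M)$ for almost all primes $\ell$. We have therefore a homomorphism
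$$\delta\colon\Pic(\oDM(k))\too\bigoplus_{\ell\ \mathrm{odd}}\bbZ,\qquad M\mapsto\big(d_{\bbF_\ell}(M)-d_\bbQ(M)\big)_\ell,$$
which vanishes on $\Pic(\overline{\cH})\times\bbZ$.

The complex $\omega_\kappa(X_p)$ is $\kappa\to H_*(T_p;\kappa)$, placed in degrees $0$ and $1$. If $\kappa\neq\bbF_p$, the target is zero and $d_\kappa(X_p)=0$. If $\kappa=\bbF_p$, the target is two-dimensional and the map is injective, so $d_\kappa(X_p)=1$. Hence $\delta$ sends the $X_p$ to the standard basis, which proves the assertion. \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

We keep the notation of \S\ref{sub:chi}, with $p\geq5$. Unless stated otherwise, the coefficients are $\bbZ_p$. Let $G=\bbZ/p$ act on $B:=F^p$ by cyclic permutation of the factors, and let $v$ generate $H_1(\chi)$. The class $v^{\times p}\in H_p(B)$ is $G$-invariant, since a $p$-cycle is an even permutation. Given an elliptic curve $E$ over $k$ with a point of order $p$, we let $G$ act on $E$ by translations and put
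$$Y:=(B\times E)/G.$$
This is a smooth projective variety fibered over $E/G$. We identify $B$ with the fiber over the origin.

\subsection*{Item (i)}
We first isolate the class $v^{\times p}$ in the motive of $Y$.

\begin{proposition}\label{prop:M}
The motive $M(Y)$ has a direct summand $M_E$ such that the composite $\iota\colon\chi^{\otimes p}\to M(B)\to M(Y)\to M_E$ is bijective on homology and has torsion cone.
\end{proposition}
\begin{proof}
Let $\pi\in\cO_K$ generate a positive power of $\fp$. Acting diagonally on $B$, the elements $\pi$ and $\overline{\pi}$ define finite \'etale endomorphisms of $Y$ over $E/G$. Put $\Phi:=\overline{\pi}_*\pi^*\in\End(M(Y))$. Next, let $r$ be an integer which is a primitive root modulo $p$. The permutation $g\mapsto rg$ of the factors of $B$, together with multiplication by $r$ on $E$, defines an endomorphism $\nu$ of $Y$. The three maps commute. The square formed by $\pi$ and $\overline{\pi}$ is cartesian because they are coprime, and the one formed by $\pi$ and $\nu$ is cartesian because $\nu$ is an isomorphism on fibers. Hence $\Phi$ commutes with $\nu_*$, and $\Phi^n=\overline{\pi}^n_*(\pi^n)^*$.

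We claim that $\Phi$ and $\nu_*$ are integral over $\bbZ$. By the theorem of the cube, as $h$ runs through the homomorphisms from a fixed abelian surface to a fixed elliptic curve, the divisor classes $h^*[0]$ stay in a finitely generated group. The powers of $\nu^{p-1}$ are induced by maps $\id\times[a]$ with $a\equiv1$ modulo $p$. The graph of such a map is obtained from the kernel of $(z,z')\mapsto z'-az$ on $(E\times E)/G$ by pulling back to $(B\times E\times E)/G$ and pushing forward to $Y\times Y$. This proves the claim for $\nu_*$.

The correspondence $\Phi^n$ is the cycle
$$(\Gamma_n^{\times p}\times E)/G\subset(B\times B\times E)/G\subset Y\times Y,$$
where $\Gamma_n\subset F\times F$ is the kernel of $(z,z')\mapsto\overline{\pi}^nz-\pi^nz'$. So there are finitely many curves $D_j$ such that every $\Gamma_n$ is rationally equivalent to an integral combination $\Gamma'_n$ of them. Choose a cycle on $F\times F\times\bbP^1$, with components dominating $\bbP^1$, whose fibers at $0$ and $\infty$ are $\Gamma_n$ and $\Gamma'_n$. Its $p$-fold fiber power over $\bbP^1$ is a $G$-invariant cycle with fibers $\Gamma_n^{\times p}$ and $(\Gamma'_n)^{\times p}$, as in the construction of Steenrod operations \cite{Br}. After taking the product with $E$, it descends to the quotient by the free action of $G$. The $(\Gamma'_n)^{\times p}$ lie in the finitely generated group of invariant combinations of the products $D_{j_1}\times\cdots\times D_{j_p}$. This proves the claim for $\Phi$.

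It follows that $\bbZ_p[\Phi,\nu_*]$ is a finite commutative $\bbZ_p$-algebra, hence a product of local rings. Let $M_E$ be the summand of $M(Y)$ given by the factors in which $\Phi$ is a unit and $\nu_*+1$ is not. Taking this summand is an exact operation on finitely generated $\bbZ_p$-modules with two commuting operators. We can therefore compute $H_*(M_E)$ from the Serre spectral sequence of $Y\to E/G$.

Write $H_1(B)=U\oplus\overline{U}$ with $U=H_1(\chi)^p$ and $\overline{U}=H_1(\overline{\chi})^p$. The element $\pi$ acts on $U$ by a non-unit $\varpi\in\bbZ_p$ and on $\overline{U}$ by a unit, and $\overline{\pi}$ acts in the opposite way. Since $\pi^*=\deg(\pi)\pi_*^{-1}$ on $H_*(B)$, the operator $\Phi$ acts on $\Lambda^iU\otimes\Lambda^j\overline{U}$ by a unit times $\varpi^{p-i+j}$. So only the trivial local system $\Lambda^pU=\bbZ_p\,v^{\times p}$ contributes. The permutation $g\mapsto rg$ is a $(p-1)$-cycle, so $\nu_*$ acts on $H_b(E/G;\Lambda^pU)$ by $-r^b$. As $p\geq5$ and $0\leq b\leq2$, this is congruent to $-1$ only for $b=0$. Hence $\iota$ is bijective on homology.

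The transfer of $B\times E\to Y$ gives a morphism $\rho\colon M_E\to M(B\times E)\to M(B)\to\chi^{\otimes p}$, and both $\rho\iota$ and $\iota\rho$ act on homology by $p$. Rationally, $M_E$ is a summand of $M(B\times E)$. By Kimura nilpotence, $\rho\iota$ and $\iota\rho$ are rationally invertible, and so is $\iota$.
\end{proof}

Lemma \ref{lem:glue}(iii), applied to $\one\to M_E\otimes\chi^{\otimes-p}$, yields an integral Chow motive $L_E$ over $k$ with
$$(L_E)_{\bbZ_p}\simeq M_E\otimes\chi^{\otimes-p}\qquad\text{and}\qquad(L_E)_{\bbZ[1/p]}\simeq\one.$$
Its integral homology is $\bbZ$, and it is endotrivial by Lemma \ref{lem:endo}. Now choose a transcendence basis $(j_i)$ of $\bbC$ over $\bbQ$. For each $i$ choose an elliptic curve $E_i$ with invariant $j_i$ and a point of order $p$ on it, and put $L_i:=L_{E_i}$. The motive $L_i$ is defined over the algebraic closure of $\bbQ(j_i)$. This proves item (i).

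\subsection*{Item (ii)}
We need two auxiliary results. In both of them $W$ is a smooth projective variety with trivial $G$-action.

\begin{proposition}[Degeneration]\label{prop:degeneration}
Suppose that $W$ is defined over an algebraically closed subfield $k_0\subset\bbC$ which does not contain $j(E)$. Then the restriction to $B\times W$ of any cycle class $\gamma$ on the complex variety $Y\times W$ is homologically equivalent to a $G$-invariant cycle.
\end{proposition}
\begin{proof}
The curve $E$ with its point of order $p$ is a geometric generic point of the modular curve $X_1(p)$ over $k_0$. After replacing $\gamma$ by an algebraically equivalent class, we may assume that it is defined over the function field of a smooth projective $k_0$-curve $D$ which is finite over $X_1(p)$. There is a cusp of $X_1(p)$ at which the universal curve is a nodal cubic and the marked point is a primitive $p$th root of unity in its smooth locus $\bbG_m$; see \cite{DR}. Let $\cO$ be the local ring of $D$ at a point above this cusp, and $\mathcal{E}$ the smooth locus of the universal curve over $\cO$. The group $G$ acts freely on $\mathcal{E}$, so $\mathcal{Y}:=(B\times\mathcal{E})/G$ is smooth over $\cO$.

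Extend $\gamma$ to $\mathcal{Y}\times W$, and let $\gamma_0$ be its restriction to the special fiber $(B\times\bbG_m)/G\times W$. The zero section of $\mathcal{E}$ embeds the constant family $B\times W\times\mathrm{Spec}(\cO)$ into $\mathcal{Y}\times W$. Hence $\gamma|_{B\times W}$ and $\gamma_0|_{B\times W}$ are algebraically equivalent over $\bbC$. Pull back a cycle representing $\gamma_0$ to $B\times W\times\bbG_m$, and take its closure in $B\times W\times\mathbb{A}^1$. This cycle is $G$-invariant, and its class restricts to $\gamma_0|_{B\times W}$ over the point $1$. Its fiber over $0$ represents the same class, and is a $G$-invariant cycle because $G$ fixes $0$.
\end{proof}

\begin{proposition}[Congruence]\label{prop:congruence}
Let $x\in H^1(F)$ and $\omega\in H^*(W)$ be such that $\int_zx\times\omega=0$ for every algebraic cycle $z$ on $F\times W$. Then $\int_\zeta x^{\times p}\times\omega\in p\bbZ_p$ for every $G$-invariant cycle $\zeta$ on $B\times W$.
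\end{proposition}
\begin{proof}
The class $x^{\times p}\times\omega$ is invariant, so free orbits of components of $\zeta$ contribute multiples of $p$. We may thus assume that $\zeta$ is an invariant subvariety. Let $q\colon V\to B\times W$ be an equivariant resolution of it. From now on we use coefficients in $\bbF_p$, and denote by $u$ a generator of $H^2(BG)$.

The class $x$ is the pull-back of the class of a point along a continuous map $F\to S^1$. Hence $x^{\times p}$ lifts to equivariant cohomology, as the pull-back of the equivariant class of the origin in $(S^1)^p$. The fixed locus of $B$ is the diagonal $F$. On it, the lift restricts to the product of $x$ with the Euler class of the reduced regular real representation of $G$, that is, to $c\,u^{(p-1)/2}x$ with $c\in\bbF_p$.

Let $V_j$ be the components of $V^G$ and $N_j$ their normal bundles. The $V_j$ are smooth projective varieties which $q$ maps to $F\times W$. The localization formula (see \cite[\S5.3]{AP}) gives the following equality in $H^*(BG)[u^{-1}]$:
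$$\int_Vq^*(x^{\times p}\times\omega)=c\,u^{(p-1)/2}\sum_j\int_{V_j}\frac{q^*(x\times\omega)}{e_G(N_j)}.$$
The inverse of the equivariant Euler class $e_G(N_j)$ is a Laurent polynomial in $u$. Its coefficients are polynomials in the Chern classes of the eigenbundles of $N_j$, so they are algebraic. By hypothesis, the right-hand side vanishes.
\end{proof}

Let $N=\bigotimes_iL_i^{\otimes n_i}$ be a product with some $n_i\neq0$. After dualizing if necessary, we may assume that $n:=n_1>0$ for an index which we call $1$. Let $E=E_1$, and let $k_0$ be the algebraic closure in $\bbC$ of the field generated by the other $j_i$. We will prove that every morphism $f\colon N\to\one$ is divisible by $p$ on homology. Then every composite $\one\to N\to\one$ is divisible by $p$, so $N$ cannot be isomorphic to $\one$ in $\Mnum(\bbC;\bbF_p)$.

With $\bbZ_p$-coefficients we have $N\simeq M_E^{\otimes n}\otimes N'$, where $N'$ is defined over $k_0$, has homology $\bbZ_p$, and is rationally isomorphic to $\chi^{\otimes-pn}$. Write $N'\otimes\bbL^d$ as a summand of $M(W')$, with $W'$ smooth and projective over $k_0$, and let $w'\in H_*(W')$ generate its homology. Put
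$$W:=B^{n-1}\times W',\qquad w:=v^{\times p(n-1)}\times w'\in H_*(W).$$
The morphism $f$ is given by a $\bbZ_p$-linear combination of cycles on $Y^n\times W'$; let $\gamma$ be its restriction to $Y\times W$. By Proposition \ref{prop:M}, the value of $f$ on a generator of $H_0(N)$ is
\begin{equation}\label{eq:value}
\langle\gamma|_{B\times W},\,v^{\times p}\times w\rangle=\pm\int_{\gamma|_{B\times W}}x^{\times p}\times\omega,
\end{equation}
where $x$ and $\omega$ are the Poincar\'e duals of $v$ and $w$. By Propositions \ref{prop:degeneration} and \ref{prop:congruence}, the number \eqref{eq:value} is divisible by $p$ provided that every algebraic class on $F\times W$ vanishes on $v\times w$.

The class $v\times w$ generates the homology of a summand of $M(F\times W)$ which is rationally isomorphic to $\chi^{\otimes(1-p)}\otimes\bbL^d$. By Lemma \ref{lem:chi}, this is a Tate twist of $\overline{\chi}^{\otimes(p-1)}$. If some algebraic class were non-zero on $v\times w$, then some algebraic class in $H^{p-1}(F^{p-1};\bbQ)$ would be non-zero on $H_1(\overline{\chi})^{\otimes(p-1)}$. The diagonal action of $\pi$ multiplies such a Hodge class by the integer $(\pi\overline{\pi})^{(p-1)/2}$, which is divisible by $p$. However, it acts on $H_1(\overline{\chi})^{\otimes(p-1)}$ by a unit. This contradiction proves item (ii). \qed

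\section{Proof of Theorem \ref{thm:spectra}}

We use Bachmann's conservativity theorem \cite{Ba2}: over a field of characteristic zero and of finite $2$-cohomological dimension, a connective and slice-connective motivic spectrum with trivial motive is trivial.

Let $\SH(\bbC;\bbZ_p)$ be the category of modules over the constant spectrum given by the $p$-completed topological sphere, which is the Moore spectrum of $\bbZ_p$. On compact objects, extension of coefficients tensors the Hom-groups with $\bbZ_p$. Suppose that an endomorphism of a compact object of $\SH(\bbC;\bbZ_p)$ induces zero on motives. Its mapping telescope is connective, slice-connective and has trivial motive. So the telescope vanishes, and the endomorphism is nilpotent. Consequently, if a projector of the motive lifts to an endomorphism of the spectrum, then it lifts to a projector.

The projector of $\chi$ is a combination of graphs. The projector of $M_E$ is a polynomial in $\nu_*$, $\overline{\pi}_*$ and $\pi^*$, and $\pi^*$ lifts to the stable transfer of the finite \'etale map $\pi$. Hence $\chi$, $M_E$ and $\iota$ lift to compact objects $\widetilde{\chi}$ and $\widetilde{M}_E$ and to a morphism $\widetilde{\chi}^{\otimes p}\to\widetilde{M}_E$. By adjunction, we obtain a morphism $\one\to\widetilde{M}_E\otimes(\widetilde{\chi}^{\otimes p})^\vee$ whose cone has torsion motive. Rational motivic spectra over $\bbC$ are the same as rational motives \cite[\S16]{CD}, so the cone itself is torsion.

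The proof of Lemma \ref{lem:glue}(i) applies verbatim to spectra. The construction in Lemma \ref{lem:glue}(iii) then gives a compact object $\widetilde{L}_E\in\SH(\bbC)$ with motive $L_E$. The cone of $\one\to\widetilde{L}_E\otimes\widetilde{L}_E^\vee$ has a phantom as its motive, so $\widetilde{L}_E$ is invertible in $\oSH(\bbC)$. Its Betti realization is a finite spectrum with homology $\bbZ$ in degree $0$, hence the sphere spectrum. Finally, the $\widetilde{L}_{E_i}$ are independent in $\Pic(\oSH(\bbC))$ because their motives are independent in $\Pic(\oDM(\bbC))$, and there are only $2^{\aleph_0}$ compact motivic spectra up to isomorphism. \qed

\end{document}
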